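\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\newcommand\Res{\operatorname{Res}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.4cm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{center}
\Large{\bf The algebraic relations among Dedekind cotangent sums}
\footnote{\emph{Keywords}: Dedekind sum, cotangent sum, reciprocity law, algebraic independence. \\
\emph{2020 Mathematics Subject Classification.} {\em Primary} 11F20; {\em Secondary} 11L03.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnotesize
{\it Abstract:} Beck's reciprocity law is a linear relation among the {\bf Dedekind cotangent sums}
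\[ \sum_{k \bmod a_n} \ \prod_{j\in S} \cot^{(m_j)} \pi \left( a_j \frac{k+z_n}{a_n} - z_j \right) , \qquad S \subseteq \{0,\dots,d\}\setminus\{n\} . \]
We show that this law is complete. Fix any complex shifts $z_0,\dots,z_d$ and regard the sums as functions of the positive integers $a_0,\dots,a_d$. Every polynomial relation among them, even with exponential polynomials as coefficients, follows from reciprocity, the oddness of the cotangent, and the closed formula for sums with one factor. The shifts need not be generic, and the $a_j$ may have prescribed common divisors. We give free generators for the algebra of these sums. In particular, Zagier's reciprocity laws generate all relations among his higher-dimensional Dedekind sums in $a_0,\dots,a_d$.
\normalsize

\section{Introduction}

For coprime $a,b\in\N=\{1,2,\dots\}$, the Dedekind sum
\[ \mathfrak s(a,b)=\frac1{4b}\sum_{k=1}^{b-1}\cot\frac{\pi ka}{b}\cot\frac{\pi k}{b} \]
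depends erratically on its arguments, but $\mathfrak s(a,b)+\mathfrak s(b,a)$ is a rational function of $a$ and $b$. Similar reciprocity laws were found by Apostol \cite{apostol}, Rademacher \cite{rademacher}, Zagier \cite{zagier} and Dieter \cite{dieter}. Beck \cite{beck} brought them together by means of the following sums. We write $\N_0=\N\cup\{0\}$, $e(x)=e^{2\pi i x}$, and $\cot^{(m)}$ for the $m$th derivative of the cotangent. The shifts $z_0,\dots,z_d\in\C$ are fixed throughout.

\begin{definition}
Let $n\in\{0,\dots,d\}$, $S\subseteq\{0,\dots,d\}\setminus\{n\}$ and $m\in\N_0^S$. For $a\in\N^{d+1}$, the {\bf Dedekind cotangent sum} is
\[ C_{n,S,m}(a):=\sum_{\substack{x\in\C/\Z\\ a_nx=z_n}}\ \prod_{j\in S}\cot^{(m_j)}\pi(a_jx-z_j) , \]
where summands with a singular factor are left out. We call $n$ its {\bf modulus}, $S\cup\{n\}$ its {\bf support}, and $w=\sum_{j\in S}(m_j+1)$ its {\bf weight}.
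\end{definition}

Beck's normalization differs from this one by a power of $a_n$. His main theorem \cite[Theorem 2]{beck} is the case $W=\emptyset$ of the next statement. The general case is due, in another notation, to Shibukawa \cite[Theorem 3.2]{shibukawa}.

\begin{theorem}[Beck, Shibukawa]\label{rec}
Let $T\subseteq\{0,\dots,d\}$ with $|T|\ge2$, let $m\in\N_0^T$, and put $F(x)=\prod_{j\in T}\cot^{(m_j)}\pi(a_jx-z_j)$. Let $W\subset\C/\Z$ be the set where at least two factors are singular. Then
\begin{equation}\label{law}
\sum_{n\in T}\frac{(-1)^{m_n}m_n!}{a_n^{m_n+1}}
\sum_{\substack{l\in\N_0^{T\setminus\{n\}}\\ \sum l_j=m_n}}
\Bigl(\prod_{j\ne n}\frac{a_j^{l_j}}{l_j!}\Bigr)\,C_{n,\,T\setminus\{n\},\,m+l}(a)
=\varepsilon-\pi\sum_{\xi\in W}\Res_\xi F\,dx .
\end{equation}
Here $\varepsilon=(-1)^{(|T|-1)/2}$ if $m=0$ and $|T|$ is odd, and $\varepsilon=0$ otherwise.
\end{theorem}

There is one other evident relation. Call $T$ {\bf symmetric} if some $x_0\in\C/\Z$ satisfies $a_jx_0=2z_j$ for all $j\in T$. The substitution $x\mapsto x_0-x$ gives the {\bf parity law}
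\begin{equation}\label{parity}
C_{n,S,m}(a)=0\qquad\text{if the support is symmetric and the weight is odd.}
\end{equation}

We strengthen Theorem \ref{rec} to a description of all polynomial relations among the sums. Since the form of (\ref{law}) and (\ref{parity}) depends on congruences and on common divisors, we first sort the tuples $a$ accordingly. Let $Q\in\N$ be a common denominator of those $z_j$ that are rational. By \emph{irrational} we mean any element of $\C\setminus\Q$.

\begin{definition}
Let $g\in\N$, and let $q\in\N$ be a multiple of $gQ$. A {\bf class} is the set $\A$ of all $a\in\N^{d+1}$ with prescribed residues modulo $q$ such that, for all $j\ne l$,
\begin{equation}\label{class}
\gcd(a_j,a_l)\mid g ,\qquad\text{and}\qquad a_lz_j-a_jz_l\notin\Q\ \text{ if } z_j\notin\Q .
\end{equation}
An {\bf exponential polynomial} is a finite sum $\sum_\nu p_\nu(a)\,e(\omega_\nu\cdot a)$ with complex polynomials $p_\nu$ and $\omega_\nu\in\C^{d+1}$. A function on $\A$ is {\bf elementary} if it is a quotient of exponential polynomials whose denominator has no zero on $\A$. The ring of elementary functions is denoted by $\E$.
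\end{definition}

The second condition in (\ref{class}) excludes at most one value of each ratio $a_j/a_l$, and every other tuple lies in some class. For $z=0$, the pairwise coprime tuples form a single class. We check in section \ref{various} that, on a class, the right side of (\ref{law}) and the sums with $|S|\le1$ are elementary, and that the symmetric sets do not depend on $a$.

Number the indices so that the irrational shifts come first. Call $C_{n,S,m}$ {\bf reduced} if $|S|\ge2$, if $n$ is not the least element of the support, and if the weight is even in case the support is symmetric.

\begin{theorem}\label{main}
Let $z\in\C^{d+1}$ be arbitrary, and let $\A$ be a nonempty class.

{\rm (a)} The reduced sums are algebraically independent over $\E$. That is, if a polynomial in them with coefficients in $\E$ vanishes on $\A$, then so does each coefficient.

{\rm (b)} The $\E$-algebra generated by all Dedekind cotangent sums is the polynomial ring in the reduced sums.

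{\rm (c)} The ideal of polynomial relations over $\E$ among the sums with $|S|\ge2$ is generated by the reciprocity laws {\rm(\ref{law})} with $|T|\ge3$ and the parity laws {\rm(\ref{parity})}. Among the former, those with $m_{\min T}=0$ suffice.
\end{theorem}

Thus no further identity exists, linear or not, however the supports and the weights are mixed.

The proof rests on differentiating a Dedekind sum in its integer arguments. Along a suitable progression $a+sb$, each sum has a closed formula in $s$, which can be differentiated at $s=0$. This turns a polynomial relation into a linear relation among derivatives (section \ref{derivatives}). The derivatives are far from linear in the direction $b$, and their poles show that no such relation is possible (sections \ref{rational} and \ref{irrational}). Section \ref{special} records what the theorem says about the classical sums.

\section{Various reciprocity laws}\label{various}

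Beck's theorem has been extended in several directions. Shibukawa \cite{shibukawa} allowed coinciding poles and cosecant factors. Beck and Chavez \cite{chavez} proved a counterpart for Bernoulli functions. Isaacson \cite{isaacson} obtained both families of laws, with Dirichlet characters and at all shifts, from one elliptic identity. For sums over general lattices, Gunnells and Sczech \cite{gunnells} gave a reciprocity law and used it for fast evaluation. These works construct identities, whereas Theorem \ref{main} excludes further ones.

The closest results in the latter direction that we know concern sums with two arguments. Hickerson \cite{hickerson} proved that the points $(a/b,\mathfrak s(a,b))$ are dense in the plane, and Fukuhara \cite{fukuhara} studied how a Dedekind symbol is determined by its reciprocity law. The starting point of our proof is classical: a rational function summed over the $N$th roots of unity gives a closed expression in $N$ (see, for example, \cite{gessel}).

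{\it Proof of Theorem} \ref{rec}. We recall Beck's argument. As $\operatorname{Im}x\to\pm\infty$, the function $F$ tends to $(\mp i)^{|T|}$ if $m=0$, and to $0$ otherwise. Hence its residues on $\C/\Z$ add up to $\varepsilon/\pi$. The principal part of $\cot^{(m)}y$ at $0$ is $(-1)^mm!\,y^{-m-1}$. So the poles of the $n$th factor outside $W$ contribute $1/\pi$ times the $n$th term of (\ref{law}). \hfill $\Box$

{\it Proof that {\rm(a)} implies {\rm(b)} and {\rm(c)} in Theorem} \ref{main}. Let $a\in\A$, $j\neq l$ and $c\in\{1,2\}$. Suppose that $a_jx=cz_j$ and $a_lx=cz_l$ in $\C/\Z$. By (\ref{class}), $z_j$ and $z_l$ are rational and $gQx=0$. Therefore the set $W$, the values of $a_jx-z_j$ on $W$, and the symmetric sets are the same for all $a\in\A$. In particular, the right side of (\ref{law}) is a Laurent polynomial in $a$.

The sum with $S=\emptyset$ is $a_n$. For $S=\{j\}$, put $h=\gcd(a_n,a_j)$, which is constant on $\A$, and $\beta=(a_jz_n-a_nz_j)/h$. Either $\beta\notin\Z$ throughout $\A$, or $\beta\in\Z$ throughout $\A$. In the first case, the multiplication formula for the cotangent gives
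\[ C_{n,\{j\},m}(a)=h\,(a_n/h)^{m+1}\cot^{(m)}\pi\beta . \]
In the second, it gives a constant multiple of $(a_n/h)^{m+1}-1$. These functions are elementary.

Finally, let $|T|\ge3$ and $n=\min T$. If $m_n=0$, the $n$th term of (\ref{law}) is $a_n^{-1}C_{n,T\setminus\{n\},m}$. So these laws, together with (\ref{parity}), express each sum with $|S|\ge2$ as an elementary function plus an $\E$-linear combination of reduced sums. Any relation thereby becomes one among reduced sums, and this is trivial by (a). \hfill $\Box$

\section{Derivatives of Dedekind sums}\label{derivatives}

From now on, $\alpha$ denotes a $\Q$-linear map $\C\to\Q$ with $\alpha(1)=0$. It is well defined on $\C/\Z$, and it can be chosen to be nonzero at any finitely many given irrational numbers.

\begin{lemma}\label{subst}
Let $\varphi(s)$ be a polynomial expression in $s$ and in functions of the forms
\[ (s+\gamma)^{-1},\qquad e(s\omega),\qquad \cot\pi(\beta+s\omega)\qquad(\beta,\gamma,\omega\in\C,\ \beta\notin\Z) . \]
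Suppose that $\varphi(s)=0$ for all large multiples $s$ of some $M\in\N$. Then replacing each $s\omega$ by $t\alpha(\omega)$ gives a meromorphic function of $(s,t)\in\C^2$ that vanishes identically.
\end{lemma}

{\it Proof.} Clear the denominators $s+\gamma$ and $e(\beta+s\omega)-1$. This gives $\sum_\nu p_\nu(s)e(s\omega_\nu)=0$, where the $\omega_\nu$ are integer combinations of the $\omega$. Distinct geometric progressions are linearly independent over the polynomials. Hence the $p_\nu$ with $\omega_\nu$ in any one coset of $\frac1M\Z$ add up to zero. As $\alpha$ is constant on each coset, $\sum_\nu p_\nu(s)e(t\alpha(\omega_\nu))=0$. The new denominators are not identically zero, because $\beta\notin\Z$. \hfill $\Box$

Fix $a\in\A$. Call $b\in\N^{d+1}$ {\bf admissible} if the ratios $b_j/a_j$ are distinct. Then $a+sb\in\A$ for all large multiples $s$ of $q\prod_{j<l}|a_jb_l-a_lb_j|$. Indeed, $\gcd(a_j+sb_j,a_l+sb_l)$ divides $a_jb_l-a_lb_j$, hence $s$, hence $a_j$ and $a_l$. Moreover, each excluded ratio is met at most once.

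On $(\C/\Z)^2$, with coordinates $(x,u)$, put
\[ \chi_j=a_jx+b_ju ,\qquad f_j=\chi_j-z_j . \]
For a modulus $n$, which we suppress in the notation, let $Y=\{f_n=0\}$. This is a finite union of cylinders on which $x$ is a local coordinate. Near a point $\xi\in Y$ we write $y=x-x(\xi)$. On $Y$ we have
\[ du=-\varrho\,dx,\qquad df_j=\sigma_j\,dx,\qquad\text{where}\quad \varrho=a_n/b_n,\quad\sigma_j=a_j-\varrho b_j . \]
For $j\ne n$, the integer $\Delta_j=b_n\sigma_j$ is nonzero. The zero set $Z_j$ of $f_j$ on $Y$ is a coset of the group $\{\chi_n=\chi_j=0\}$, which has order $|\Delta_j|$. With $H=\prod_{j\in S}\cot^{(m_j)}\pi f_j$ and $Z_S=\bigcup_{j\in S}Z_j$, define
\begin{align*}
D_{n,S,m}(b)&:=\varrho\sum_{\xi\in Y}\Res_\xi\, y\cot'(\pi u)\,H\,dx ,\\
D^\alpha_{n,S,m}(b)&:=\varrho\sum_{\xi\in Z_S}\alpha(x(\xi))\Res_\xi\cot'(\pi u)\,H\,dx .
\end{align*}

\begin{lemma}\label{linear}
Let $P$ be a polynomial in the sums $C_{n,S,m}$, with exponential polynomials as coefficients, that vanishes on $\A$. Let $\lambda_{n,S,m}$ be the value at $a$ of its partial derivative with respect to $C_{n,S,m}$. Then each of
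\begin{equation}\label{lin}
\sum\lambda_{n,S,m}D_{n,S,m}(b)\qquad\text{and}\qquad\sum\lambda_{n,S,m}D^\alpha_{n,S,m}(b)
\end{equation}
agrees with a linear form in $b$ on the set of admissible $b$.
\end{lemma}

{\it Proof.} Let $s\in\N_0$. The points of $Y$ with $u=sx$ correspond to the solutions of $(a_n+sb_n)x=z_n$, and at these points $f_j=(a_j+sb_j)x-z_j$. The residue theorem on $Y$ gives
\begin{equation}\label{line}
C_{n,S,m}(a+sb)=(s+\varrho)\Bigl(c-\sum_{\xi\in Z_S}\Res_\xi\,\pi\cot\pi(sx-u)\,H\,dx\Bigr) .
\end{equation}
The constant $c$ comes from the limits at the ends of the cylinders and does not depend on $s$. Near $\xi$,
\[ sx-u=sx(\xi)-u(\xi)+(s+\varrho)y . \]
If $x(\xi)$ is rational, we may drop $sx(\xi)$ for sufficiently divisible $s$, and the residue is a Laurent polynomial in $s+\varrho$. If $x(\xi)$ is irrational, then $u(\xi)\ne0$ by (\ref{class}), and the residue is a polynomial in $s$ and $\cot\pi(sx(\xi)-u(\xi))$.

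We may therefore apply Lemma \ref{subst} to the relation $P=0$ at $a+sb$. It turns (\ref{line}) into a function that is holomorphic at $(s,t)=(0,0)$ and has the value $C_{n,S,m}(a)$ there. Its $t$-derivative at that point is $-\pi^2D^\alpha_{n,S,m}(b)$. Its $s$-derivative is
\[ \varrho^{-1}C_{n,S,m}(a)-\pi^2\varrho\sum_{\xi\in Z_S}\Res_\xi\,y\cot'(\pi u)H\,dx=-\pi^2D_{n,S,m}(b) , \]
since the residue at a zero $\xi\notin Z_S$ of $u$ is $-H(\xi)/(\pi\varrho)^2$. A summand $p(a+sb)e(\omega\cdot(a+sb))$ of a coefficient becomes $p(a+sb)e(\omega\cdot a+t\alpha(\omega\cdot b))$, and both of its derivatives at $(0,0)$ are linear in $b$. Now apply the chain rule. \hfill $\Box$

Let $P$ be a relation among reduced sums, with denominators cleared. We will show that $\lambda=0$ at every $a\in\A$. The partial derivatives of $P$ are then relations too, and Theorem \ref{main}(a) follows by induction on the degree.

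So suppose that $\lambda\ne0$ at some $a$. By a {\bf term} we mean a triple $(n,S,m)$ with $\lambda_{n,S,m}\ne0$. Consider the least index that occurs in the support of a term. Smaller indices do not enter (\ref{lin}), so we discard them and call this index $0$. Since the sums are reduced, $0$ is not the modulus of any term.

We will first vary $b_0$. This leaves $Y$ unchanged for every modulus that occurs, and it does not affect the terms with $0\notin S$. For a term with $0\in S$, put
\[ K=K_{S,m}=\cot'(\pi u)\prod_{j\in S\setminus\{0\}}\cot^{(m_j)}\pi f_j . \]
Its poles lie in the finite set $\Xi\subset Y$ where $u$ or some $f_j$ with $j\ne0,n$ vanishes. Neither $K$ nor $\Xi$ depends on $b_0$. Two observations will be used repeatedly.
\begin{itemize}
\item The slope $\sigma_0$ vanishes at $b_0=a_0b_n/a_n$, and this value is different for each modulus $n$.
\item The function $\cot'(\pi u)$ and its derivatives tend to $0$ at the ends of $Y$. So if a product of cotangents and their derivatives contains such a factor, its residues add up to $0$.
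\end{itemize}

\section{Proof of independence for rational shifts}\label{rational}

Assume that $z_0$ is rational. By our numbering, all remaining shifts are rational. We use only those $b$ with $b_j\equiv Qz_j \bmod Q$ for all $j$. Then $o=(0,1/Q)$ is a common zero of the $f_j$, so $f_j(o+v)=\chi_j(v)$. All points of $\Xi$ have finite order. For $w\ge2$ and $\beta\in\Q/\Z$, put
\[ \zeta_w(\beta)=\sum_{0\ne\nu\in\beta+\Z}\nu^{-w} . \]
The parity condition enters only through the following lemma.

\begin{lemma}\label{nonzero}
Let $T$ and $w$ be the support and the weight of a term. Let $X\subset(\C/\Z)^2$ be a finite group on which $\chi_j=0$ for all $j\in T$, and let $p\in\N$ be coprime to $Q|X|$. Then $\sum_{v\in X}\zeta_w\bigl(p\,u(o+v)\bigr)\ne0$.
\end{lemma}

{\it Proof.} Write $u(X)=\frac1h\Z/\Z$. The sum equals $|X|h^{w-1}\zeta_w(ph/Q)$, which is positive for even $w$. For odd $w$, the function $\zeta_w$ is odd, and for $0<\beta<\frac12$,
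\[ \zeta_w(\beta)=\sum_{\nu\ge0}\bigl((\nu+\beta)^{-w}-(\nu+1-\beta)^{-w}\bigr)>0 . \]
So the sum can vanish only if $2/Q\in\frac1h\Z$. In that case $X$ contains a point $(x,2/Q)$, and $a_jx+2z_j=0$ for all $j\in T$. Then $T$ is symmetric and $w$ is odd, which is impossible for a reduced sum. \hfill $\Box$

{\it Step 1: separating the moduli.} For every $\beta$, the function
\[ \Gamma_m(\beta,\tau)=\partial_\tau^m\bigl(\tau\cot(\pi\beta+\tau)\bigr) \]
is holomorphic at $\tau=0$. Put $\gamma_m(\beta)=\Gamma_m(\beta,0)$. Then $\gamma_0$ is the indicator function of $0\in\C/\Z$, and $\gamma_m(\beta)=m\cot^{(m-1)}\pi\beta$ for $m\ge1$ and $\beta\ne0$. Near any $\xi\in Y$,
\[ \pi\sigma_0y\,\cot^{(m_0)}\pi f_0=\Gamma_{m_0}\bigl(f_0(\xi),\pi\sigma_0y\bigr)-m_0\cot^{(m_0-1)}\pi f_0 . \]
Multiply by $K\,dx$ and add all residues. The last summand contributes $0$, so for $0\in S$,
\[ D_{n,S,m}(b)=\frac{\varrho}{\pi\sigma_0}\sum_{\xi\in\Xi}\Res_\xi\,\Gamma_{m_0}\bigl(f_0(\xi),\pi\sigma_0y\bigr)K\,dx . \]
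Let $b_0$ run through a progression on which all $f_0(\xi)$ are constant, for all moduli. The right side is then a polynomial in $\sigma_0$ divided by $\sigma_0$. By Lemma \ref{linear}, the first sum in (\ref{lin}) has no pole as a rational function of $b_0$. Different moduli give different poles. Hence, for each $n$ and each admissible $b$,
\begin{equation}\label{ratid}
\sum_{S\ni0,\ m}\lambda_{n,S,m}\sum_{\xi\in\Xi}\gamma_{m_0}\bigl(f_0(\xi)\bigr)\Res_\xi K_{S,m}\,dx=0 .
\end{equation}

Fix a modulus $n$ that has a term with $0\in S$, and fix $b_n$. For the rest of this section we consider only such terms.

In both remaining steps we choose an index $k\ne n$ and make the following preparation. The possible values of $-\Delta_k$ form an increasing arithmetic progression. By Dirichlet's theorem, there is $\delta\in\N$ such that $-\Delta_k=\delta p$ occurs for infinitely many primes $p$. Put $L=\delta Q$. Keep infinitely many of these primes, not dividing $La_n$, for which $p$ and $b_k$ are constant modulo $L$. Fix the other $b_j$ modulo $L$ as well. Then
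\begin{equation}\label{split}
Z_k=o+X+\Z\eta ,\qquad \eta=(b_n/p,-a_n/p),\qquad\chi_j(\eta)=\Delta_j/p ,
\end{equation}
where $X$ is a fixed group of order $\delta$ and the restrictions of the $\chi_j$ to $X$ are fixed. Let $X_S$ be the subgroup of $X$ on which $\chi_j=0$ for all $j\in S$.

{\it Step 2: no term has $m_0\ge1$.} Suppose that there is such a term. Since $|S|\ge2$, we can take $k\in S\setminus\{0\}$. Use only those $b$ with $p\nmid\Delta_j$ for $j\ne k,n$. The points of $\Xi$ whose order is divisible by $p$ are then
\begin{equation}\label{points}
\xi=o+v+\kappa\eta\qquad(v\in X,\ 1\le\kappa<p) .
\end{equation}
The contribution of all other points to (\ref{ratid}) depends on $b_0$ only modulo an integer prime to $p$. By the Chinese remainder theorem, the contribution of the points (\ref{points}) is independent of $\Delta_0 \bmod p$.

At a point (\ref{points}), none of $u$ and the $f_j$ with $j\ne k,n$ vanishes. So only terms with $m_0\ge1$ and $k\in S$ contribute. Writing $K=\Phi\cot^{(m_k)}\pi f_k$, we have
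\begin{equation}\label{resK}
\Res_\xi K\,dx=(-1)^{m_k}(\pi\sigma_k)^{-m_k-1}\,\frac{d^{m_k}\Phi}{dx^{m_k}}(\xi) .
\end{equation}
This is a polynomial in the $\sigma_l$ with $l\ne0,k,n$, whose coefficients depend on the $b_l$ only modulo $Lp$. Letting the $b_l$ run through their residue classes, we see that the constant term of the total contribution is also independent of $\Delta_0\bmod p$.

In that constant term, all derivatives in (\ref{resK}) fall on $\cot'(\pi u)$. So it equals $\sum\lambda'_{S,m}\Theta_{S,m}(r)$, where $\lambda'_{S,m}$ is a nonzero multiple of $\lambda_{n,S,m}$, depending on $p$ but not on $r$, and
\[ \Theta_{S,m}(r)=\sum_{v\in X}\sum_{\kappa=1}^{p-1}\ \prod_{j\in S}\cot^{(m_j')}\pi\Bigl(\frac{r_j\kappa}{p}+\beta_j(v)\Bigr) . \]
Here $m'_0=m_0-1$, $m'_k=m_k+1$, and $m'_j=m_j$ otherwise. Also $r_k=-a_n$ and $\beta_k(v)=u(o+v)$, while $r_j=\Delta_j$ and $\beta_j(v)=\chi_j(v)$ for $j\ne k$.

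The $\Delta_j$ take all nonzero residues modulo $p$, and $\Theta_{S,m}$ is unchanged when $r$ is multiplied by a unit modulo $p$. Hence
\begin{equation}\label{theta}
\sum\lambda'_{S,m}\bigl(\Theta_{S,m}(r)-\Theta_{S,m}(\tilde r)\bigr)=0
\end{equation}
whenever $r$ and $\tilde r$ have entries prime to $p$ and differ only in the entry of index $0$.

Now fix positive integers $r_j$ with $r_k\equiv1\bmod L$, with $L\mid r_j$ for $j\ne k$, and with $\gcd(r_0,r_k)=1$. The function $\prod_{j\in S}\cot^{(m'_j)}\pi(r_j\tau+\beta_j(v))$ has poles of order at most $w$, and the order is $w$ only where all factors are singular. All $\beta_j(v)$ lie in $\frac1L\Z/\Z$, so at such a point $L\tau\in\Z$. It follows that such a point exists exactly when $v\in X_S$, and that it is $\tau=-u(o+v)$.

As $p\to\infty$, the points $\kappa/p$ stay at distance $\gg1/p$ from the poles. The parts of order less than $w$ therefore contribute $O(p^{w-1}\log p)$, and
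\[ p^{-w}\,\Theta_{S,m}(r)\longrightarrow\sum_{v\in X_S}\zeta_w\bigl(p\,u(o+v)\bigr)\ \prod_{j\in S}\frac{(-1)^{m'_j}m'_j!}{(\pi r_j)^{m'_j+1}} . \]
The sum over $v$ depends only on the fixed residue of $p$ modulo $L$. It is nonzero by Lemma \ref{nonzero}.

Different terms give different monomials in $r$, and each monomial involves $r_0$. The permitted values of $\tilde r_0$ and $r$ form a Zariski dense set. So the limits of $p^{-w}(\Theta_{S,m}(r)-\Theta_{S,m}(\tilde r))$ are linearly independent functions on it. Choose as many pairs $(r,\tilde r)$ as there are terms in (\ref{theta}), so that the matrix of limits is invertible. The corresponding matrix is still invertible for large $p$, and (\ref{theta}) gives $\lambda'=0$. This is a contradiction.

{\it Step 3: no term has $m_0=0$.} Make the preparation (\ref{split}) with $k=0$. Given the other $b_j$, take $p$ larger than the orders of the points of $\Xi$. By Step 2, equation (\ref{ratid}) becomes
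\[ \sum_{S,m}\lambda_{n,S,m}\sum_{v\in X}\Res_{o+v}K_{S,m}\,dx=0 . \]
The left side is a fixed Laurent polynomial in the $\sigma_j$ with $j\ne0,n$, so it vanishes identically.

Choose a term with $S$ maximal under inclusion, and consider the monomial $\prod_{j\in S\setminus\{0\}}\sigma_j^{-m_j-1}$. In the expansion of $\cot^{(\mu)}\pi(\chi_j(v)+\sigma_jy)$, a negative power of $\sigma_j$ occurs only if $\chi_j(v)=0$, and it is then $\sigma_j^{-\mu-1}$. Hence only the chosen term and the points $v\in X_S$ contribute to this monomial. Up to a common nonzero factor, the contribution of $v$ is the coefficient of $y^{w-2}$ in
\[ \cot'\pi\bigl(u(o+v)-\varrho y\bigr)=-\pi^{-2}\sum_{\nu\in u(o+v)+\Z}(\nu-\varrho y)^{-2} . \]
This coefficient is $-\pi^{-2}(w-1)\varrho^{w-2}\zeta_w(u(o+v))$. By Lemma \ref{nonzero} with $p=1$, the total is nonzero. This contradiction settles the case of rational $z_0$.

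\section{Proof of independence for irrational shifts}\label{irrational}

Assume now that $z_0$ is irrational. For a modulus $n$, put $\theta_j=a_jz_n/a_n-z_j$. By (\ref{class}), $\theta_0$ is irrational. On $Y$ we have
\begin{equation}\label{modQ}
f_j\equiv\theta_j-(\sigma_j/\varrho)\,u \pmod{\Q} .
\end{equation}
In particular, $f_0$ and $u$ have no common zero on $Y$. If $f_0$, $f_n$ and a third function $f_j$ have a common zero, then the determinant formed from the entries $0,n,j$ of $a$, $b$ and $z$ is an integer. The coefficient of $b_j$ in this determinant is $\pm a_n\theta_0$, so applying a suitable $\alpha$ confines $b$ to a hyperplane.

Call an admissible $b$ {\bf generic} if it avoids these finitely many hyperplanes. For generic $b$, the sets $Z_0$ and $\Xi$ are disjoint for every modulus.

{\it Step 1: separating the moduli.} On $Z_0$, the function $\alpha(x)$ has the constant value
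\[ A=\frac{\alpha(z_0)-b_0\alpha(z_n)/b_n}{\sigma_0} . \]
Let $b$ be generic and $0\in S$. Subtracting $A$ times the sum of all residues, which is $0$, we obtain
\[ D^\alpha_{n,S,m}(b)=\varrho\sum_{\xi\in\Xi}(A_\xi-A)\Res_\xi\cot^{(m_0)}(\pi f_0)\,K\,dx , \]
where the numbers $A_\xi$ do not depend on $b_0$. Each residue is a polynomial in $\sigma_0$ and $\cot\pi f_0(\xi)$.

Replace $b_0$ by $b_0+s$, which changes $f_0(\xi)$ to $f_0(\xi)+su(\xi)$. Apply Lemma \ref{subst} to the second identity of Lemma \ref{linear}, and put $t=0$. The result is an identity of rational functions of $s$, in which the $f_0(\xi)$ keep their original values. The terms of modulus $n$ have a pole only at $\sigma_0=0$. There the numerator of $A$ equals $-\alpha(\theta_0)$, which we may take to be nonzero. Hence, for each $n$ and each generic $b$,
\begin{equation}\label{irrid}
\sum_{S\ni0,\ m}\lambda_{n,S,m}\sum_{\xi\in\Xi}\cot^{(m_0)}\bigl(\pi f_0(\xi)\bigr)\Res_\xi K_{S,m}\,dx=0 .
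\end{equation}

{\it Step 2: varying a second coordinate.} Fix a modulus $n$ that has a term with $0\in S$, and consider only such terms. Among the nonzero indices occurring in their sets $S$, choose an index $k$, with $\theta_k$ irrational if possible. Let $J$ be the set of the other ones. Choose $\alpha$ with $\alpha(\theta_0)\ne0$, and with $\alpha(\theta_k)\ne0$ if $\theta_k$ is irrational.

We choose a generic $b$ in the following order. First fix $b_n$. Next take the $b_l$ with $l\ne0,k,n$ outside finitely many affine hyperplanes. Then let $b_0$ be any sufficiently large multiple of $a_kb_n$. Finally let $b_k$ be a sufficiently large multiple of $|\Delta_0|$. These divisibility conditions ensure that the finite group
\[ X=\{\chi_0=\chi_k=\chi_n=0\}=\{a_0x=a_kx=\chi_n=0\} \]
is the same for all such choices. Let $\Xi'\subset Y$ be the set where $u$ or some $f_l$ with $l\in J$ vanishes. It depends on neither $b_0$ nor $b_k$.

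Terms with $k\notin S$ contribute to (\ref{irrid}) an amount independent of $b_k$. For the others, write $K=\Phi\cot^{(m_k)}\pi f_k$ as before, and let $\Phi^{(\mu)}$ denote the $\mu$th derivative with respect to $x$. By (\ref{resK}), a point $\xi\in Z_k\setminus\Xi'$ contributes $\Res_\xi\Omega$ to the inner sum in (\ref{irrid}), where
\[ \Omega=(-\pi\sigma_k)^{-m_k}\cot(\pi f_k)\,\cot^{(m_0)}(\pi f_0)\,\Phi^{(m_k)}\,dx . \]
The residues of $\Omega$ add up to $0$. So the inner sum equals
\begin{equation}\label{moved}
-\sum_{\xi\in Z_0}\Res_\xi\Omega+\sum_{\xi\in\Xi'}\Bigl(\cot^{(m_0)}\bigl(\pi f_0(\xi)\bigr)\Res_\xi K\,dx-\Res_\xi\Omega\Bigr) .
\end{equation}
The points in this formula do not move with $b_k$.

Replace $b_k$ by $b_k+s$, so that $\sigma_k$ becomes $\sigma=\sigma_k-\varrho s$. For sufficiently divisible $s$, a point with rational $u(\xi)$ contributes a Laurent polynomial in $\sigma$. At a point with irrational $u(\xi)$ we have $f_k(\xi)\ne0$, because $b_k$ is large. Thus Lemma \ref{subst} applies to (\ref{irrid}). In the resulting identity, $t$ occurs only through the functions
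\[ \cot\pi\bigl(f_k(\xi)+t\alpha(u(\xi))\bigr),\qquad\xi\in Z_0\cup\Xi',\quad\alpha(u(\xi))\ne0 . \]
On $Z_0$, the value $\alpha(u)=\varrho\,\alpha(\theta_0)/\sigma_0$ is constant and nonzero.

We claim that a point of $Z_0$ and a point of $\Xi'$ never produce the same pole in $t$. If $\theta_k$ is rational, then so are all $\theta_l$ with $l\in J$. By (\ref{modQ}), $\Xi'$ then produces no poles at all. If $\theta_k$ is irrational, then (\ref{modQ}) shows that a pole $t$ produced by $\xi$ satisfies
\[ \alpha(t)=\frac{\sigma_k}{\varrho}-\frac{\alpha(\theta_k)}{\alpha(u(\xi))} . \]
So $t$ determines $\alpha(u(\xi))$. For large $b_0$, the value of $\alpha(u)$ on $Z_0$ differs from its finitely many values on $\Xi'$. This proves the claim.

The poles produced by $Z_0$ must therefore cancel among themselves. Two points of $Z_0$ share a pole exactly when they differ by an element of $X$. Let $\mu_0$ be the largest $m_0$ among the terms with $k\in S$. A pole of order $\mu_0+1$ arises only from a term with $m_0=\mu_0$, and only when all $\mu_0$ derivatives in $\Res_\xi\Omega$ fall on $\cot\pi f_k$. This gives
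\[ \sum_{\substack{S\ni k\\ m_0=\mu_0}}\lambda_{n,S,m}(-\pi\sigma)^{-m_k}\sum_{v\in X}\Phi_{S,m}^{(m_k)}(\xi+v)=0\qquad(\xi\in Z_0) . \]
Here $\sigma$ is a free variable, so the different values of $m_k$ separate. Let $\mu_k$ be one of these values, and put
\[ \Psi(\xi)=\sum_{\substack{S\ni k\\ m_0=\mu_0,\ m_k=\mu_k}}\lambda_{n,S,m}\sum_{v\in X}\Phi_{S,m}(\xi+v) . \]
We have shown that $\Psi^{(\mu_k)}$ vanishes on $Z_0$.

{\it Step 3: conclusion.} The function $\Psi$ depends on neither $b_0$ nor $b_k$. On each cylinder of $Y$ it is a rational function of an exponential coordinate, and the number of points of $Z_0$ on that cylinder tends to infinity with $b_0$. Hence $\Psi^{(\mu_k)}=0$. Since $\Psi$ tends to $0$ at the ends of $Y$, it follows that $\Psi=0$.

Take the $b_l$ with $l\in J$ divisible by $|X|$. Then $\Psi=G(u,(f_l)_{l\in J})$, where
\[ G(u,(y_l))=\sum\lambda_{n,S,m}\sum_{v\in X}\cot'\pi\bigl(u+u(v)\bigr)\prod_{l\in S\setminus\{0,k\}}\cot^{(m_l)}\pi\bigl(y_l+a_lx(v)\bigr) \]
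and the outer sum runs over the terms of $\Psi$. This is a fixed rational function of $e(u)$ and the $e(y_l)$. At a point of $Y$ with irrational $u$, different values of $b_l$ give different values of $e(f_l)$. Letting the $b_l$ vary one after another, we conclude that $G=0$.

Choose a term of $G$ with $S$ maximal. In the Laurent expansion of $G$ at the origin, only this term contributes to the monomial $u^{-2}\prod_{l\in S\setminus\{0,k\}}y_l^{-m_l-1}$. The point $v=0$ contributes a nonzero amount, and every other $v$ contributes the same amount or $0$. Thus $G\ne0$, a contradiction. This completes the proof of Theorem \ref{main}. \hfill $\Box$

\section{Special cases}\label{special}

We begin with the situation of Beck's theorem. If $1,z_0,\dots,z_d$ are linearly independent over $\Q$, the pairwise coprime tuples form a class. The set $W$ is always empty, and no support with at least two elements is symmetric.

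\begin{corollary}
For such shifts, the laws of {\rm\cite[Theorem 2]{beck}}, applied to the subtuples of $a$, generate all polynomial relations over $\E$ among the Dedekind cotangent sums with at least two factors. \hfill $\Box$
\end{corollary}

Next let $z=0$, and let $a$ range over the pairwise coprime tuples. Every support is now symmetric. Zagier's higher-dimensional Dedekind sums \cite{zagier} are the numbers $(-1)^{|S|/2}a_n^{-1}C_{n,S,0}(a)$ with $|S|\geq2$ even, and his reciprocity law is (\ref{law}) with $m=0$.

\begin{corollary}
Let $d\ge2$. The Zagier sums formed from $a_0,\dots,a_d$ generate a polynomial ring in $(d-1)2^{d-1}$ variables over $\C(a_0,\dots,a_d)$, and Zagier's laws generate all relations among them. For even $d$, any $d$ of the $d+1$ sums with full support are algebraically independent.
\end{corollary}

{\it Proof.} A support of odd size $t$ carries $t$ sums and one law, and $t-1$ of the sums are reduced. The number of reduced sums is
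\[ \sum_{t\text{ odd}}(t-1)\binom{d+1}{t}=(d-1)2^{d-1} . \]
Apply Theorem \ref{main}(a), with any numbering of the indices. \hfill $\Box$

For $d=2$, this says that Rademacher's three-term law \cite{rademacher} is the only algebraic relation among its three Dedekind sums.

The theorem also applies to the sums
\[ \mathfrak s_{m,n}(a;b,c)=\sum_{k\bmod a}\overline B_m(kb/a)\,\overline B_n(kc/a) \]
of periodic Bernoulli functions. Let $m,n\ge2$ have the same parity. By \cite[Corollary 7]{beck}, $\mathfrak s_{m,n}(a;b,c)$ is a rational function of $a$ plus a nonzero monomial in $a$ times the cotangent sum with modulus $a$, multipliers $b,c$ and orders $n-1,m-1$.

\begin{corollary}
On pairwise coprime triples, all the sums $\mathfrak s_{m,n}(a;b,c)$ and $\mathfrak s_{m,n}(b;c,a)$ with $m,n\ge2$ and $m+n$ even are algebraically independent over $\C(a,b,c)$. \hfill $\Box$
\end{corollary}

For other shifts the relations do depend on the class. If $z=(\frac14,\frac14,\frac14)$ and $a$ is pairwise coprime, then $\{0,1,2\}$ is symmetric exactly when all $a_j$ are odd. On those classes the two-factor sums of odd weight vanish. On every other class, they satisfy only the relations that come from reciprocity.

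\section{Closing remarks}

Theorem \ref{main} concerns sums formed from one tuple $a$ whose entries all vary. It does not address identities that link different tuples, such as the Petersson--Knopp identities of \cite{beck}, or identities that hold only on a proper subvariety. It would be interesting to determine all relations when the arguments are arbitrary linear forms in $a$.

The proof also leaves a quantitative question. It shows that a nonzero polynomial in the reduced sums does not vanish identically, but the progressions $a+sb$ that it uses are very sparse. We do not know whether the zeros of such a polynomial have density zero when its coefficients are polynomials in $a$.

\begin{thebibliography}{99}

\bibitem{apostol} T.~M. Apostol, Generalized Dedekind sums and transformation formulae of certain Lambert series, \emph{Duke Math. J.} {\bf 17} (1950), 147--157.

\bibitem{beck} M. Beck, Dedekind cotangent sums, \emph{Acta Arith.} {\bf 109} (2003), 109--130.

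\bibitem{chavez} M. Beck and A. Chavez, Bernoulli--Dedekind sums, arXiv:1008.0038.

\bibitem{dieter} U. Dieter, Cotangent sums, a further generalization of Dedekind sums, \emph{J. Number Theory} {\bf 18} (1984), 289--305.

\bibitem{fukuhara} S. Fukuhara, Modular forms, generalized Dedekind symbols and period polynomials, \emph{Math. Ann.} {\bf 310} (1998), 83--101.

\bibitem{gessel} I.~M. Gessel, Generating functions and generalized Dedekind sums, \emph{Electron. J. Combin.} {\bf 4}, no.~2 (1997), R11.

\bibitem{gunnells} P.~E. Gunnells and R. Sczech, Evaluation of Dedekind sums, Eisenstein cocycles, and special values of $L$-functions, \emph{Duke Math. J.} {\bf 118} (2003), 229--260.

\bibitem{hickerson} D. Hickerson, Continued fractions and density results for Dedekind sums, \emph{J. Reine Angew. Math.} {\bf 290} (1977), 113--116.

\bibitem{isaacson} B. Isaacson, Multiple Dedekind--Rademacher sums and Dedekind cotangent sums as the two cusps of one law for Kronecker's theta function, arXiv:2612.36235.

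\bibitem{rademacher} H. Rademacher, Generalization of the reciprocity formula for Dedekind sums, \emph{Duke Math. J.} {\bf 21} (1954), 391--397.

\bibitem{shibukawa} G. Shibukawa, New trigonometric identities and reciprocity laws of generalized Dedekind sums, arXiv:1409.2451.

\bibitem{zagier} D. Zagier, Higher dimensional Dedekind sums, \emph{Math. Ann.} {\bf 202} (1973), 149--172.

\end{thebibliography}

\end{document}
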